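\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\CC{{\mathcal C}}
\def\DD{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\VV{{\mathcal V}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\SBM{{\mathcal S}}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\rtt{{\mathbf 0}}
\def\conn{\leftrightarrow}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{Quenched Critical Percolation and the Incipient Infinite Cluster Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study percolation in an i.i.d.\ random environment on $\Z^d$ or on any
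other unimodular transitive graph. The basic example is percolation on a
supercritical percolation cluster. Near criticality, the quenched survival
probability, susceptibility and magnetization are shown to have the same order
as their annealed values. The ratio converges in $L^2$ exactly when the
annealed incipient infinite cluster (IIC) limit exists. The limiting ratio is
then positive on the infinite clusters of the environment, and the quenched IIC
exists as well. On $\Z^d$, in every dimension $d\ge2$, the quenched exponents
$\beta,\gamma,\delta$ almost surely equal the annealed ones. For $d\ge11$ we
obtain quenched one-arm asymptotics and a quenched super-Brownian limit. The
disorder is not assumed to be weak.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a connected, locally finite, unimodular transitive graph with
root $\rtt$, such as $\Z^d$, a regular tree or any other Cayley graph. Write
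$\P_p$ for bond percolation on $G$ with parameter $p$, and $\CC$ for the open
cluster of the root. The phase transition is described by the \emph{survival
probability}, the \emph{susceptibility} and the \emph{magnetization},
\[
\theta(p)=\P_p[|\CC|=\infty],\qquad \chi(p)=\E_p[|\CC|],\qquad
M(p,h)=\E_p[1-e^{-h|\CC|}]\,.
\]
Their behavior as $p\downarrow p_c$, as $p\uparrow p_c$, and as $h\downarrow0$
with $p=p_c$ defines the critical exponents $\beta$, $\gamma$ and $\delta$
respectively. We assume that $p_c<1$ and $\theta(p_c)=0$. The second assumption
is well known for $\Z^2$ and for $\Z^d$ with $d\ge11$ \cite{Gri,FH}, and by the
recent preprint \cite{OAI} it always follows from the first.

Call $\one_{|\CC|=\infty}$, $|\CC|$ and $1-e^{-h|\CC|}$ \emph{weights}, and
regard the first as the case $h=0$ of the third. A \emph{critical sequence}
consists of parameters $p_n\to p_c$ and weights $w_n$ with
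$F_n:=\E_{p_n}[w_n]\in(0,\infty)$, where either $w_n=|\CC|$ for all $n$, or
$w_n=1-e^{-h_n|\CC|}$ with $h_n\to0$. A weak limit $\nu$ of the tilted measures
$\nu_n:=w_n\P_{p_n}/F_n$ is an \emph{incipient infinite cluster} (IIC).
Subsequential limits exist by compactness. The full limit of
$\P_p[\,\cdot\mid|\CC|=\infty]$ as $p\downarrow p_c$ was constructed by Kesten
\cite{Kes} on $\Z^2$, and by Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS}
for $d\ge11$.

We now add disorder. An \emph{environment} is an i.i.d.\ family
$\omega=(\omega_e)_{e\in E}$ with
\[
0\le\omega_e\le b<1/p_c,\qquad \E[\omega_e]=1,\qquad
\sigma^2:=\Var[\omega_e]>0\,.
\]
For $p<1/b$, the \emph{quenched} measure $\P^\omega_p$ opens each edge $e$
independently with probability $p\omega_e$. Its average over $\omega$, the
\emph{annealed} measure, is $\P_p$. A superscript $\omega$ marks quenched
quantities, as in $\theta^\omega$, $F_n^\omega$ and $\nu_n^\omega$. Let $K$ be
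the component of $\rtt$ in $\{e:\omega_e>0\}$. The basic example is
\emph{dilution}, in which $\omega_e=1/q$ with probability $q\in(p_c,1)$ and
$\omega_e=0$ otherwise. Then $K$ is a supercritical cluster and $\P_p^\omega$ is
Bernoulli percolation on it.

When $G$ is a regular tree, $K$ is a Galton-Watson tree, apart from the degree
of its root. For Galton-Watson trees, Michelen proved that the environment is
felt through a single random factor.

\begin{thm}[\cite{Mic}]\label{thm:tree}
Let $T$ be a supercritical Galton-Watson tree without leaves whose offspring
law has all moments, and let $W$ be its martingale limit. For almost every $T$,
critical percolation on $T$ reaches depth $n$ with probability asymptotic to
$W$ times the annealed probability. Given that it does, the number of vertices
reached at depth $n$, divided by $n$, has the annealed limit law. Moreover, the
quenched IIC exists.
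\end{thm}

The analogous asymptotics for $\theta$ are due to Michelen, Pemantle and
Rosenberg \cite{MPR}. Archer and Vogel \cite{AV} extended Theorem
\ref{thm:tree} to finite variance and stable tails, and Archer and Lions
\cite{AL} found the quenched scaling limit of the cluster. These works depend
on the independence of disjoint subtrees. In the plane, the spectral estimates
of Garban, Pete and Schramm \cite{GPS} bound the second moment of the quenched
one-arm probability; Hammond, Pete and Schramm \cite{HPS} combine them with the
IIC to study dynamical percolation. Vanneuville \cite{Van} proves second moment
bounds for quenched arm probabilities in planar Voronoi percolation. We know of
no result of this kind on $\Z^d$ for $d\ge3$.

Our aim is to show that the picture in Theorem \ref{thm:tree} requires neither
a tree, nor planarity, nor any knowledge of the critical exponents.

\begin{thm}\label{thm:main}
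Let $(p_n,w_n)$ be a critical sequence, and set $X_n:=F_n^\omega/F_n$.
\begin{enumerate}
\item[$(a)$] $\Var[X_n]\le 2\rho/(1-\rho)^2$, where
$\rho=p_n\sigma^2/(1-p_n)$ tends to a limit smaller than $1$.
\item[$(b)$] $X_n$ converges in $L^2$ if and only if $\nu_n$ converges weakly.
In that case the limit $W$ satisfies $\{W>0\}=\{|K|=\infty\}$ a.s.
\item[$(c)$] If $\nu_n\to\nu$, then on $\{|K|=\infty\}$ the measures
$\nu_n^\omega$ converge weakly in probability to a measure $\nu^\omega$ under
which $\CC$ is an infinite subgraph of $K$. Furthermore,
$\nu=\E[W\nu^\omega]$.
\end{enumerate}
\end{thm}

Every critical sequence has a subsequence along which $\nu_n$ converges. Hence,
with no further assumption, $\log X_n$ is tight given $|K|=\infty$: disorder
does not even create a logarithmic correction. On $\Z^2$ and for $d\ge11$ we
get $\theta^\omega(p)/\theta(p)\to W$ as $p\downarrow p_c$. On a diluted
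regular tree, $W$ is the martingale limit.

On $\Z^d$ we also prove an almost sure statement. It does not presuppose that
the exponents exist; it shows that their upper and lower values are unaffected
by the disorder.

\begin{thm}\label{thm:exponents}
Let $G=\Z^d$ with $d\ge2$, and suppose
$\E[\,|\log\omega_e|\,;\,\omega_e>0]<\infty$. Then almost surely on
$\{|K|=\infty\}$,
\[
\lim_{p\downarrow p_c}\frac{\log\theta^\omega(p)}{\log\theta(p)}
=\lim_{p\uparrow p_c}\frac{\log\chi^\omega(p)}{\log\chi(p)}
=\lim_{h\downarrow0}\frac{\log M^\omega(p_c,h)}{\log M(p_c,h)}=1\,.
\]
\end{thm}

In high dimensions, each assertion of Theorem \ref{thm:tree} has a counterpart.
Let $\Gamma_n$ be the event that $\CC$ leaves the closed Euclidean ball of
radius $n$, and let
\[
Z_n=Z_n(\CC):=\Big(n^{-4}\sum_{x\in\CC}\delta_{x/n},\ n^{-1}\CC\Big),
\]
with the Prokhorov and Hausdorff metrics on the two coordinates. For $d\ge11$,
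the results of Cabezas, Croydon, Fribergh and Kawamoto \cite{CCFK} (see also
\cite{BRH}) give $n^2\P_{p_c}[\Gamma_n]\to\lambda\in(0,\infty)$. They also show
that the law of $Z_n$ given $\Gamma_n$ converges to a law $\SBM$. This is the
law of the occupation measure, up to a constant factor, and the range of a
super-Brownian excursion conditioned to leave the unit ball.

\begin{thm}\label{thm:high}
Let $G=\Z^d$ with $d\ge11$. Let $W$ and $\nu^\omega$ be the limits in Theorem
\ref{thm:main} for $w_n=\one_{|\CC|=\infty}$ and $p_n\downarrow p_c$.
\begin{enumerate}
\item[$(a)$] $n^2\,\P^\omega_{p_c}[\Gamma_n]\to\lambda W$ in $L^1$.
\item[$(b)$] On $\{|K|=\infty\}$, we have
$\P^\omega_{p_c}[Z_n\in\cdot\mid\Gamma_n]\to\SBM$ weakly in probability.
\item[$(c)$] On $\{|K|=\infty\}$, we have
$\P^\omega_{p_c}[\,\cdot\mid\Gamma_n]\to\nu^\omega$ weakly in probability.
\end{enumerate}
\end{thm}

The three parts of Theorem \ref{thm:main} are proved in Sections
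\ref{sec:moments}, \ref{sec:surv} and \ref{sec:IIC}. The variance of a quenched
probability is a noise stability, an observation used in \cite{ABGM}, and the
inequality of Schramm and Steif \cite{SS} bounds noise stability by the
revealment of an exploration. We explore all large clusters at once, as
Hutchcroft \cite{Hut} did in applying the OSSS inequality. The revealment then
has the same order as the probability of the rare event being studied, and this
gives $(a)$. For $(b)$ and $(c)$, the main step is Proposition \ref{pr:local},
which says that only the environment near the root matters. Theorem
\ref{thm:exponents} requires a lower tail estimate and is proved in Section
\ref{sec:exp}. Theorem \ref{thm:high} is proved in Sections \ref{sec:cond} and
\ref{sec:IIC}.

\begin{remark}
In contrast with Theorem \ref{thm:tree}, our convergence to $W$ is in mean, and
we do not know whether it is almost sure. We also do not prove that the
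annealed IIC is unique; Theorem \ref{thm:main}$(b)$ shows that this question is
equivalent to the uniqueness of $W$. In Theorem \ref{thm:main}, unimodularity
is used only for the positivity of $W$, and part $(a)$ does not use
$\theta(p_c)=0$.
\end{remark}

\section{Set-up and notation}

Fix an interval $[p_-,p_+]\subset(0,1/b)$ with $p_c$ in its interior. All
parameters $p$ lie in this interval. Put $\rho=\rho(p):=p\sigma^2/(1-p)$. Since
$\sigma^2\le b-1$, we have $\rho\le\rho_*:=\rho(p_+)<1$. Constants $c,C$ depend
only on $G$, $p_\pm$ and the law of $\omega_e$, unless a subscript indicates
otherwise. The symbols $\P$ and $\E$ without subscripts refer to the
environment.

The percolation configuration is $\eta\in\{0,1\}^E$. We write $\CC(x)$ for the
open cluster of $x$, viewed as a subgraph, and $K(x)$ for its component in the
environment. Let $B_r$ be the ball of radius $r$ about $\rtt$ in the graph
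metric, let $\Lambda_r$ be the set of edges with both ends in $B_r$, and set
$\T_r:=\sigma(\omega_e:e\in\Lambda_r)$. Let $\alpha_p(r)$ be the
$\P_p$-probability that $\CC$ reaches distance $r$. It is continuous in $p$,
and $\alpha_{p_c}(r)\to0$ as $r\to\infty$.

For finite $S\subset E$ define
\[
\psi_S:=\prod_{e\in S}\frac{\eta_e-p}{\sqrt{p(1-p)}},\qquad
\xi_S:=\prod_{e\in S}\frac{\omega_e-1}{\sigma},\qquad
\hat f(S):=\E_p[f\psi_S]\,.
\]
The $\psi_S$ are an orthonormal basis of $L^2(\P_p)$, the $\xi_S$ are
orthonormal in $L^2(\P)$, and $\E_p^\omega[\psi_S]=\rho^{|S|/2}\xi_S$. Thus for
$f\in L^2(\P_p)$,
\begin{equation}\label{eq:expand}
\E_p^\omega[f]=\sum_S\rho^{|S|/2}\hat f(S)\,\xi_S\,.
\end{equation}
Taking the conditional expectation given $\T_r$ retains exactly the terms with
$S\subset\Lambda_r$.

Given $h\ge0$, \emph{mark} each vertex independently with probability
$1-e^{-h}$; we include the marks in $\P_p$. A cluster is \emph{large} if it is
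infinite or contains a mark. The weight $w^h:=1-e^{-h|\CC|}$, which we take to
be $1$ when $|\CC|=\infty$, is the conditional probability given $\eta$ that
$\CC$ is large.

Recall that $|\CC|$ has exponential tails for $p<p_c$, and that
$\chi(p)\uparrow\chi(p_c)=\infty$ as $p\uparrow p_c$ \cite{Gri,DT,Hut}. For a
weight $w$ with mean $F\in(0,\infty)$, set $\kappa:=h/M(p,h)$ if $w=w^h$, and
$\kappa:=1/\chi(p)$ if $w=|\CC|$. Then
\begin{equation}\label{eq:kappa}
w/F\le\kappa|\CC|\ \text{ if }|\CC|<\infty,\qquad\text{and}\qquad
\kappa_n\to0\ \text{ along critical sequences}.
\end{equation}
Indeed, $M(p,h)/h\ge\frac12\E_p[|\CC|\wedge N]$ for $0<h\le1/N$. The right side
is continuous in $p$, and at $p_c$ it tends to infinity with $N$.

\section{Quenched results}

\subsection{Moments}\label{sec:moments}

Theorem \ref{thm:main}$(a)$ is the case $u=w/F$ of the following.

\begin{thm}\label{thm:level}
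Let $w$ be a weight with $F=\E_p[w]\in(0,\infty)$, and let $u$ be a function of
$\CC$ with $|u|\le w/F$. Then for each $k\ge1$,
\[
\sum_{|S|=k}\hat u(S)^2\le2k\,.
\]
Consequently $\Var[\E_p^\omega[u]]\le2\rho/(1-\rho)^2$.
\end{thm}

Call a set $J\subset E$, depending on $\eta$ and the marks, a \emph{stopping
set} if changing $\eta$ on finitely many edges outside $J$ never changes $J$.
Let $\F_J$ be generated by the marks, $J$ and $\eta|_J$. If $U\subset E$ is
finite and $Y$ is $\F_J$-measurable, then $Y\one_{U\cap J=\emptyset}$ does not
depend on $\eta|_U$. Therefore
\begin{equation}\label{eq:markov}
\text{given $\F_J$, on $\{U\cap J=\emptyset\}$, the edges of $U$ are i.i.d.\
Bernoulli$(p)$.}
\end{equation}
The next lemma is the Schramm--Steif inequality \cite[Theorem 1.8]{SS}. We
repeat their argument, since our stopping sets are infinite.

\begin{lemma}\label{lem:SS}
Let $J$ be a stopping set with $\P_p[e\in J]\le\eps$ for all $e$ in some
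$E_0\subset E$. If $f\in L^2$ is $\F_J$-measurable and $k\ge1$, then
\[
\sum_{S\subset E_0,\ |S|=k}\E_p[f\psi_S]^2\le k\eps\,\E_p[f^2]\,.
\]
\end{lemma}

\begin{proof}
Set $a_S:=\E_p[f\psi_S]$ and $g:=\sum a_S\psi_S$, where all sums run over a
fixed finite family of $k$-element subsets of $E_0$. Given $\F_J$, expand $g$
in the variables outside $J$. By \eqref{eq:markov} this is an orthonormal
expansion with constant term $\E_p[g\mid\F_J]$. If $|S|=k$ and
$S\cap J=\emptyset$, the coefficient of $\psi_S$ is unchanged, because no other
set of size $k$ contains $S$. Hence
\[
\E_p[g^2\mid\F_J]\ge\E_p[g\mid\F_J]^2+\sum a_S^2\one_{S\cap J=\emptyset}\,.
\]
Taking expectations gives $\E_p[\E_p[g\mid\F_J]^2]\le k\eps\sum a_S^2$. By
Cauchy--Schwarz,
\[
\Big(\sum a_S^2\Big)^2=\E_p\big[f\,\E_p[g\mid\F_J]\big]^2
\le\E_p[f^2]\,k\eps\sum a_S^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
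Suppose first that $w=w^h$. Write $M=M(p,h)$ and set
\begin{equation}\label{eq:tilde}
\tilde u:=(u/w^h)\,\one_{\CC\text{ is large}}\,,
\end{equation}
with $0/0=0$. Then $\E_p[\tilde u\mid\eta]=u$ and
$|\tilde u|\le M^{-1}\one_{\CC\text{ is large}}$, so $\E_p[\tilde u^2]\le1/M$.
Let $J$ be the set of edges with an endpoint in a large cluster. This is a
stopping set, since finitely many changes among finite unmarked clusters cannot
create a large one. The variable $\tilde u$ is $\F_J$-measurable, and
$\P_p[e\in J]\le2M$ for every $e$ by transitivity. Lemma \ref{lem:SS} gives the
bound $2k$.

If $w=|\CC|$, define
\begin{equation}\label{eq:chi}
u^h:=u\cdot\frac{w^h}{h|\CC|}\cdot\frac{h\chi(p)}{M(p,h)}\,.
\end{equation}
Then $|u^h|\le w^h/M(p,h)$, and $u^h\to u$ in $L^1$ as $h\downarrow0$. Each
Fourier coefficient converges, so Fatou's lemma gives the bound for $u$.
Finally, by \eqref{eq:expand} the variance is at most $\sum_{k\ge1}2k\rho^k$.
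\end{proof}

\subsection{Survival probabilities}\label{sec:surv}

Theorem \ref{thm:level} shows that sets $S$ of large cardinality contribute
little to \eqref{eq:expand}. To obtain convergence, we must also exclude small
sets containing edges far from the root.

Given $p_n\to p_c$, call a sequence $u_n$ of functions of $\CC$
\emph{dominated} if, for some critical sequence $(p_n,w_n)$, $|u_n|$ is at most
a constant multiple of $w_n/F_n$.

\begin{proposition}\label{pr:local}
Let $(u_n)$ be dominated, let $A$ be a cylinder event, and set
$Y_n:=\E_{p_n}^\omega[u_n\one_A]$. Then
\begin{equation}\label{eq:local}
\lim_{r\to\infty}\limsup_{n\to\infty}
\big\Vert Y_n-\E[Y_n\mid\T_r]\big\Vert_{L^2}=0\,.
\end{equation}
\end{proposition}

We may assume $|u_n|\le w_n/F_n$. Write $f_n:=u_n\one_A$, with Fourier
coefficients taken at $p_n$. We first treat sets that avoid a wide annulus.
Their coefficients are unchanged when we average over the edges of the annulus,
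and this averaging greatly reduces the $L^2$ norm in Lemma \ref{lem:SS}.

\begin{lemma}\label{lem:gap}
Suppose $A$ depends only on $\Lambda_r$. For each $k\ge1$ and $\eps>0$ there is
$L>r$ such that
\[
\limsup_{n\to\infty}\sum_{\substack{|S|\le k,\ S\not\subset\Lambda_L\\
S\cap(\Lambda_L\setminus\Lambda_r)=\emptyset}}\hat f_n(S)^2\le\eps\,.
\]
\end{lemma}

\begin{proof}
Drop the index $n$ and let $r<R<L$. We claim that for $S_0\subset\Lambda_r$ and
$j\ge1$,
\begin{equation}\label{eq:gap}
\sum_{\substack{S\subset E\setminus\Lambda_L\\|S|=j}}\hat f(S_0\cup S)^2
\le C_r\,j\,\big(2+|B_R|^2\alpha_p(L-R)\big)
\big(\alpha_p(R)+|B_R|\kappa\big)\,.
\end{equation}
To deduce the lemma, sum over $S_0$ and $j\le k$, and let $n\to\infty$, so that
$p\to p_c$ and $\kappa\to0$. Choose $R$ with
$3C_rk^22^{|\Lambda_r|}\alpha_{p_c}(R)\le\eps$, and then $L$ with
$|B_R|^2\alpha_{p_c}(L-R)\le1$.

It is enough to prove \eqref{eq:gap} for $w=w^h$. The case $w=|\CC|$ then
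follows from \eqref{eq:chi}, because $h/M(p,h)\to1/\chi(p)$. With $\tilde u$ as
in \eqref{eq:tilde}, set
\[
g:=\E_p\big[\tilde u\,\one_A\psi_{S_0}\bigm|
\text{marks},\ \eta|_{E\setminus\Lambda_R}\big]\,.
\]
Then $\hat f(S_0\cup S)=\E_p[g\psi_S]$ for $S\subset E\setminus\Lambda_L$.

Let $\eta'$ be obtained from $\eta$ by resampling the edges of $\Lambda_R$,
keeping the same marks. Then $\E_p[g^2]$ is at most $C_rM^{-2}$ times the
probability that the cluster of the root is large in both $\eta$ and $\eta'$.
If it is large in $\eta'$, then either $B_R$ contains a mark, or $\rtt$ is
joined to distance $R$ in $\eta'|_{\Lambda_R}$. The latter event is independent
of $\eta$ and the marks. Hence
\begin{equation}\label{eq:norm}
\E_p[g^2]\le C_rM^{-2}\big(\alpha_p(R)M+|B_R|h\big)
=C_rM^{-1}\big(\alpha_p(R)+|B_R|\kappa\big)\,.
\end{equation}

Next we build a stopping set that determines $g$. Consider percolation on
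$G':=(V,E\setminus\Lambda_R)$. Let $\LL$ be the union of its large clusters,
and let $H:=\{\LL\cap B_R\ne\emptyset\}$, so that $\P_p[H]\le|B_R|M$. Let $J$
consist of the edges of $G'$ touching $\LL$ and, \emph{only if $H$ occurs}, the
edges of $G'$ touching the $G'$-cluster of any vertex of $B_R$. This is a
stopping set.

For any states of the edges in $\Lambda_R$, the cluster $\CC$ is made of
finitely many $G'$-clusters meeting $B_R$, joined by edges of $\Lambda_R$. Off
$H$ it therefore cannot be large, and $g=0$. On $H$ it is determined by
$\eta|_J$ and $\eta|_{\Lambda_R}$. Thus $g$ is $\F_J$-measurable.

Let $e\notin\Lambda_L$. The probability that $e$ touches $\LL$ is at most $2M$.
If $e\in J$ but $e$ does not touch $\LL$, then $H$ occurs and some $y\in B_R$
is joined to distance $L-R$ from $y$ by open edges of $G'$ not touching $\LL$.
The edges of $G'$ touching $\LL$ also form a stopping set, and it determines
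$H$. By \eqref{eq:markov},
\begin{equation}\label{eq:reveal}
\P_p[e\in J]\le2M+\P_p[H]\,|B_R|\,\alpha_p(L-R)
\le M\big(2+|B_R|^2\alpha_p(L-R)\big)\,.
\end{equation}
Now \eqref{eq:gap} follows from Lemma \ref{lem:SS}, \eqref{eq:norm} and
\eqref{eq:reveal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:local}]
By \eqref{eq:expand}, the square of the norm in \eqref{eq:local} is at most
$\sum_{S\not\subset\Lambda_r}\rho_*^{|S|}\hat f_n(S)^2$, which decreases in
$r$. Suppose $A$ depends on $\Lambda_{r_0}$, and put $m:=|\Lambda_{r_0}|$.
Multiplication by $\one_A$ is a contraction, and it commutes with the
projection onto the span of $\{\psi_S:|S\setminus\Lambda_{r_0}|\le j\}$.
Theorem \ref{thm:level} therefore gives
\[
\sum_{|S|\le j}\hat f_n(S)^2\le\sum_{|S|\le j+m}\hat u_n(S)^2\le(j+m+1)^2\,.
\]
Given $\eps>0$, we can thus choose $k$ so that
$\sum_{|S|>k}\rho_*^{|S|}\hat f_n(S)^2\le\eps$ for all $n$.

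Define $r_0<r_1<\dots<r_k$ by letting $r_{i+1}$ be the radius $L$ that Lemma
\ref{lem:gap} provides for $r_i$, $k$ and $\eps/k$. If $|S|\le k$ and
$S\not\subset\Lambda_{r_k}$, then at most $k-1$ edges of $S$ lie in
$\Lambda_{r_k}$. So $S$ avoids one of the $k$ annuli
$\Lambda_{r_{i+1}}\setminus\Lambda_{r_i}$. It follows that
\[
\limsup_{n\to\infty}\sum_{S\not\subset\Lambda_{r_k}}
\rho_*^{|S|}\hat f_n(S)^2\le2\eps\,.\qedhere
\]
\end{proof}

This turns annealed convergence on cylinder events into quenched convergence.

\begin{corollary}\label{cor:transfer}
Let $p_n\to p_c$, and let $u_n\in L^2(\P_{p_n})$ be functions of $\CC$. Suppose
$u_n\P_{p_n}$ converges on cylinder events to a finite signed measure $\mu$. If
$(u_n)$ is dominated, then for each cylinder event $A$,
\begin{equation}\label{eq:W}
\E_{p_n}^\omega[u_n\one_A]\to W_\mu(A):=\lim_{r\to\infty}
\sum_{S\subset\Lambda_r}\rho^{|S|/2}\mu(\one_A\psi_S)\,\xi_S
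\end{equation}
in $L^2$, where $\rho$ and $\psi_S$ are taken at $p_c$. The same holds in $L^1$
if instead, for each $\eps>0$, there is a dominated sequence $(u_n')$ with
$\limsup_n\E_{p_n}|u_n-u_n'|\le\eps$.
\end{corollary}

\begin{proof}
Let $Y_n$ be the left side of \eqref{eq:W}. In the first case \eqref{eq:local}
holds. In the second it holds with $L^1$ in place of $L^2$, since conditional
expectations contract $L^1$. For fixed $r$, \eqref{eq:expand} shows that
$\E[Y_n\mid\T_r]$ converges uniformly to the finite sum in \eqref{eq:W}. Hence
$(Y_n)$ is Cauchy, and these finite sums are the conditional expectations of
its limit given $\T_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(b)$]
If $\nu_n\to\nu$, then Corollary \ref{cor:transfer} with $u_n=w_n/F_n$ gives
$X_n\to W:=W_\nu(\{0,1\}^E)$ in $L^2$. Conversely, if $X_n$ converges, then so
does $\E[X_n\xi_S]=\rho(p_n)^{|S|/2}\nu_n(\psi_S)$ for each $S$. Since
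$\rho(p_c)>0$, and the $\psi_S$ are continuous in $p$ and span the cylinder
functions, $\nu_n$ converges.

For positivity, let $X_n(x)$ be defined like $X_n$ with $\CC(x)$ in place of
$\CC$. Pass to a subsequence along which $X_n\to W$ a.s., and set
$W(x):=\limsup_nX_n(x)$. This field is an equivariant function of $\omega$. The
weights are increasing, so Harris' inequality gives
\begin{equation}\label{eq:harris}
X_n(x)\ge p_n\omega_e\,X_n(y)\qquad\text{for each edge }e=\{x,y\}\,.
\end{equation}
On each component of $\{e:\omega_e>0\}$, the field $W(\cdot)$ is therefore
either everywhere positive or identically zero. It vanishes on finite
components, since there $X_n(x)\le\kappa_n|K(x)|$ by \eqref{eq:kappa}. As
$\E[W]=1$, ergodicity shows that it is a.s.\ positive on some infinite
component.

We now apply the indistinguishability theorem of Lyons and Schramm, in its
version with scenery \cite[Theorem 3.3 and Remark 3.4]{LS}. For Bernoulli
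percolation with i.i.d.\ edge labels on a unimodular transitive graph, it says
that an invariant property of a cluster in the labeled configuration a.s.\
holds for all infinite clusters or for none. Thus $W(\cdot)>0$ on every
infinite component.
\end{proof}

\subsection{Critical exponents}\label{sec:exp}

Here $G=\Z^d$. For a weight $w$ with mean $F\in(0,\infty)$, let $u^x$ be the
translate of $w/F$ by $x$, and write $X(x):=\E_p^\omega[u^x]$. An almost sure
upper bound on $X(\rtt)$ comes from Markov's inequality. For the lower bound we
need a quantitative estimate, and no rate for $\alpha_{p_c}(r)\to0$ has been
assumed. We use the following instead.

\begin{lemma}\label{lem:lower}
There are $c,C>0$ such that for all $p$, all weights and all finite nonempty
$U\subset\Z^d$,
\[
\P\Big[\max_{x\in U}X(x)\le1/|U|\Big]\le C|U|^{-c}\,.
\]
\end{lemma}

The proof combines two known inequalities, in the manner of the ``It Ain't Over
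Till It's Over'' theorem of \cite{MOO}. Let $N_s$ be the noise operator on
$L^2(\P_p)$, given by $N_s\psi_S=s^{|S|}\psi_S$. It preserves positivity for
$s\in[0,1]$. Reverse hypercontractivity \cite{MOS} states that for $g\ge0$ and
$a\in(0,1)$,
\begin{equation}\label{eq:reverse}
\E_p[(N_sg)^{-a}]\le\E_p[g^a]^{-1}\qquad\text{if }s\le\frac{1-a}{1+a}\,.
\end{equation}
Next, let $Q(z)=\sum_Sq_S\prod_{e\in S}z_e$ have degree at most $k$, and put
$\Inf_e:=\sum_{S\ni e}q_S^2$. Let $z$ and $z'$ each have independent
coordinates with mean $0$ and variance $1$, bounded by $D$. The Lindeberg
estimate in the proof of the invariance principle \cite[Theorem 3.18]{MOO}
states that for smooth $\Psi$,
\begin{equation}\label{eq:invariance}
\big|\E[\Psi(Q(z))]-\E[\Psi(Q(z'))]\big|
\le C_D^k\,\Vert\Psi'''\Vert_\infty\sum_e\Inf_e^{3/2}\,.
\end{equation}
Both inequalities extend from finitely to countably many variables by $L^2$
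approximation, using Fatou's lemma in \eqref{eq:reverse} and taking $\Psi$
Lipschitz in \eqref{eq:invariance}.

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Set $f:=|U|^{-1}\sum_{x\in U}u^x$ and $q_S:=\rho^{|S|/2}\hat f(S)$. We compare
\[
Y:=\frac1{|U|}\sum_{x\in U}X(x)=\sum_Sq_S\xi_S
\qquad\text{with}\qquad Y':=N_{\sqrt\rho}f=\sum_Sq_S\psi_S\,.
\]
Theorem \ref{thm:level} and convexity give $\sum_{|S|=j}\hat f(S)^2\le2j$ for
$j\ge1$. In particular, $\sum_e\Inf_e\le\sum_j2j^2\rho_*^j\le C$. The
translates of an edge are distinct, so convexity also gives
\[
\Inf_e\le\frac1{|U|}\sum_{x\in\Z^d}\sum_{S\ni e-x}
\rho^{|S|}\,\widehat{u^{\rtt}}(S)^2
\le\frac1{|U|}\sum_S|S|\,\rho^{|S|}\,\widehat{u^{\rtt}}(S)^2\le\frac C{|U|}\,.
\]
Hence $\sum_e\Inf_e^{3/2}\le C|U|^{-1/2}$.

Let $s:=\rho_*^{1/4}$, $a:=(1-s)/(1+s)$ and $g:=N_{\sqrt\rho/s}f$, so that
$Y'=N_sg$. We have $g\ge0$, $\E_p[g]=1$ and
$\E_p[g^2]\le1+\sum_j2js^{2j}\le C$. By H\"older's inequality,
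$\E_p[g^a]\ge\E_p[g^2]^{-(1-a)}\ge c$. Thus \eqref{eq:reverse} and Markov's
inequality yield $\P_p[Y'\le2t]\le Ct^a$ for all $t>0$.

Take $\Psi$ smooth with $\one_{(-\infty,t]}\le\Psi\le\one_{(-\infty,2t]}$,
$|\Psi'|\le C/t$ and $|\Psi'''|\le C/t^3$. Deleting the terms with $|S|>k$
changes $Y$ and $Y'$ by at most $C\rho_*^{k/4}$ in $L^2$. Applying
\eqref{eq:invariance} to the remaining terms,
\[
\P[Y\le t]\le Ct^a+Ct^{-1}\rho_*^{k/4}+C^kt^{-3}|U|^{-1/2}\,.
\]
We may assume $|U|\ge2$. Choose $k=\lceil c_1\log|U|\rceil$, with $c_1$ so
small that $C^{k-1}\le|U|^{1/4}$. Then choose $t=|U|^{-c_2}$, with
$c_2\in(0,1)$ so small that all three terms decay as powers of $|U|$. Since
$\max_{x\in U}X(x)\ge Y$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Let $F$ be one of $\theta(p)$, $\chi(p)$ and $M(p_c,h)$, and put
$\ell:=|\log F|$. In each case $\ell$ is continuous and monotone in the
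parameter, and tends to infinity at the critical point. Also
$\kappa\le Ce^{-\ell}$. This is immediate for $\theta$ and $\chi$, and for $M$
it is the mean-field bound $M(p_c,h)\ge c\sqrt h$ of \cite{AB}.

Fix $\eps\in(0,1)$. For each large $i$, choose a parameter value at which
$\ell$ equals $\ell_i:=(1+\eps)^i$, and define $X_i(x)$ and $\kappa_i$ at this
value. Since $\E[X_i(\rtt)]=1$, Markov's inequality and Borel--Cantelli give
$\log X_i(\rtt)\le\eps\ell_i$ for all large $i$, a.s.

For the lower bound, note that $\{e:\omega_e>0\}$ is a Bernoulli percolation
with parameter at least $1/b>p_c$. It has a unique infinite cluster, and
$\E[|K|;|K|<\infty]<\infty$ \cite[Chapters 8 and 11]{Gri}. Let $U_i:=B_{i^m}$,
with $m$ so large that the bound in Lemma \ref{lem:lower} is summable in $i$.
Almost surely, for all large $i$ there is $x_i\in U_i$ with
$X_i(x_i)>1/|U_i|$. By \eqref{eq:kappa},
\[
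\P\big[\exists x\in U_i:\ |K(x)|<\infty,\ X_i(x)>1/|U_i|\big]
\le|U_i|^2\kappa_i\,\E[|K|;|K|<\infty]\,,
\]
which is summable. So on $\{|K|=\infty\}$, eventually $x_i\in K$.

By the theorem of Antal and Pisztora \cite{AP} and Borel--Cantelli, there is an
a.s.\ finite $D(\omega)$ such that every $x\in K$ is joined to $\rtt$ in $K$ by
a path of length at most $D\Vert x\Vert_1$. Apply \eqref{eq:harris} along a
shortest path to $x_i$. The strong law of large numbers and the logarithmic
moment assumption give
\[
\log X_i(\rtt)\ge-\log|U_i|
-\sum_{e\in\Lambda_{Di^m}:\ \omega_e>0}|\log(p_-\omega_e)|=-O(i^{md})\,.
\]
Since $\ell_i$ grows exponentially, $|\log X_i(\rtt)|\le\eps\ell_i$ for all
large $i$.

Both $F$ and $F^\omega$ are monotone in the parameter. Between the $i$th and
$(i+1)$th chosen values we therefore have
\[
|\log F^\omega-\log F|\le\eps\ell_{i+1}+(\ell_{i+1}-\ell_i)\le3\eps\ell\,.
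\]
Letting $\eps\to0$ along a sequence finishes the proof.
\end{proof}

\subsection{Conditioned survival}\label{sec:cond}

We first note that on any of our graphs, every annealed limit law for the
tilted cluster becomes a quenched one if the root is chosen from a growing set.
The set may grow arbitrarily slowly, and $\nu_n$ need not converge. For a
function $f$ of $\CC$, let $f^x$ be its image under a fixed automorphism taking
$\rtt$ to $x$.

\begin{corollary}\label{cor:average}
Let $(p_n,w_n)$ be a critical sequence, let $\Phi_n$ be functions of $\CC$ with
$|\Phi_n|\le1$, and let $U_n\subset V$ be finite with $|U_n|\to\infty$. Then
\[
\frac{\sum_{x\in U_n}\E_{p_n}^\omega[\Phi_n^xw_n^x]}
{\sum_{x\in U_n}\E_{p_n}^\omega[w_n^x]}-\nu_n(\Phi_n)\to0
\qquad\text{in probability}.
\]
\end{corollary}

\begin{proof}
Each $\E_{p_n}^\omega[\Phi_n^xw_n^x]/F_n$ has mean $\nu_n(\Phi_n)$ and bounded
variance. Given $\eps>0$, Proposition \ref{pr:local} provides $r$ such that,
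for large $n$, each is within $\eps$ in $L^2$ of its conditional expectation
given the environment within distance $r$ of $x$. These approximations are
independent for vertices more than $2r$ apart. The average over $U_n$ thus has
standard deviation at most $\eps+C(|B_{2r}|/|U_n|)^{1/2}$. Apply this to
$\Phi_n$ and to the constant $1$.
\end{proof}

To keep the root fixed, we need the large-scale shape of the annealed cluster
to decouple from the configuration near the root. For the rest of this
subsection $G=\Z^d$ with $d\ge11$, $p=p_c$ and $Q_R:=[-R,R]^d\cap\Z^d$. We use
three annealed results.
\begin{enumerate}
\item[(H1)] $M(p_c,h)\le C\sqrt h$ \cite{BA,FH}.
\item[(H2)] The limit $\nu$ of $\P_p[\,\cdot\mid|\CC|=\infty]$ as
$p\downarrow p_c$ exists. For each cylinder event $A$,
\[
\lim_{R\to\infty}\ \sup_{U,D}\
\big|\P_{p_c}[A\mid\rtt\conn U\text{ in }\Z^d\setminus D]-\nu(A)\big|=0\,.
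\]
The supremum is over vertex sets $U,D$ disjoint from $Q_R$ for which the
conditioning event is nonempty \cite[Theorems 1.1 and 1.2]{CCHS}. The cited
statement allows arbitrary sequences of such pairs, which is equivalent to this
uniform version.
\item[(H3)] $n^2\P_{p_c}[\Gamma_n]\to\lambda$ and
$\P_{p_c}[Z_n\in\cdot\mid\Gamma_n]\to\SBM$ \cite{CCFK}.
\end{enumerate}
The second half of (H3) is obtained as follows. By \cite[Theorems 1.1 and
1.3]{CCFK}, $n^2\P_{p_c}[Z_n\in\cdot]$ converges to a super-Brownian canonical
measure $\mathbb N$ when both are restricted to total mass greater than any
$\eps>0$. Let $O$ be the open set of pairs whose second coordinate leaves the
closed unit ball. Letting $\eps\to0$ gives
$\liminf n^2\P_{p_c}[Z_n\in O\cap O']\ge\mathbb N(O\cap O')$ for every open
$O'$. By \cite[Theorem 1.4]{CCFK},
$n^2\P_{p_c}[Z_n\in O]\to\mathbb N(O)=\lambda$, so the portmanteau theorem
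applies.

\begin{lemma}\label{lem:mix}
For each cylinder event $A$ and bounded Lipschitz function $\Phi$,
\[
\E_{p_c}\big[\Phi(Z_n)(\one_A-\nu(A))\bigm|\Gamma_n\big]\to0\,.
\]
\end{lemma}

\begin{proof}
Assume $|\Phi|\le1$ and fix $\eps>0$. Choose $R$ so that $A$ depends only on
edges in $Q_R$ and the supremum in (H2) is at most $\eps$. Write $Q:=Q_{R+1}$
and take $n$ large. Let $\DD$ consist of the vertices outside the Euclidean
ball of radius $n$, and those joined to them by open paths avoiding $Q$. Let
$\VV$ be the set of vertices outside $\DD$ that are joined to $\DD$ by an open
edge. Then $\VV\subset Q\setminus Q_R$, and
\[
\Gamma_n=\{\rtt\conn\VV\text{ in }\Z^d\setminus\DD\}\,.
\]
Call a component of the open subgraph induced on $\DD$ an \emph{arm} if an open
edge joins it to $\VV$. Let $\CC'$ consist of $\rtt$ and all the arms.

Condition on $\DD$ and the states of the edges touching it. This determines
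$\VV$ and $\CC'$, and the remaining edges are i.i.d. By (H2),
\begin{equation}\label{eq:outside}
\big|\E_{p_c}\big[\Phi(Z_n(\CC'))(\one_A-\nu(A))\bigm|\Gamma_n\big]\big|
\le\eps\,.
\end{equation}

It remains to compare $\CC'$ with $\CC$. Opening all edges of $Q$ and using
Harris' inequality gives
$\P_{p_c}[\VV\ne\emptyset]\le C_R\P_{p_c}[\Gamma_n]$. Two arms yield two
edge-disjoint open paths from $Q$ to the outside of the ball. By the BK
inequality this has probability at most $C_R^2\P_{p_c}[\Gamma_n]^2$. If
$\Gamma_n$ occurs and there is only one arm, then $\CC'\subset\CC$, and every
vertex of $\CC\setminus\CC'$ is joined to $Q$ in $\Z^d\setminus\DD$.
Conditioning as before,
\[
\P_{p_c}\big[\VV\ne\emptyset,\ Q\conn Q_N^c\text{ in }\Z^d\setminus\DD\big]
\le C_R\,\P_{p_c}[\Gamma_n]\,\P_{p_c}[Q\conn Q_N^c]\,.
\]
This is at most $\eps\P_{p_c}[\Gamma_n]$ for some $N$ not depending on $n$.

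Given $\Gamma_n$, the sets $\CC$ and $\CC'$ therefore differ only inside $Q_N$
with probability at least $1-\eps-o(1)$. Both contain $\rtt$, so on this event
$Z_n(\CC)$ and $Z_n(\CC')$ are at distance $O_N(1/n)$. Together with
\eqref{eq:outside}, this bounds the absolute value of the expectation in the
lemma by $3\eps+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}$(a)$ and $(b)$]
Let $u_n:=\Phi_n\one_{\Gamma_n}/\P_{p_c}[\Gamma_n]$, where the $\Phi_n$ are
uniformly bounded functions of $\CC$. By (H1) and (H3),
$M(p_c,n^{-4})\le C\P_{p_c}[\Gamma_n]$. For each $t>0$, the sequence
$u_n\one_{|\CC|>tn^4}$ is therefore dominated, with $h_n=n^{-4}$. The total
mass is a.s.\ positive under $\SBM$, so
\[
\lim_{t\to0}\limsup_{n\to\infty}\P_{p_c}[|\CC|\le tn^4\mid\Gamma_n]=0\,.
\]
Thus $(u_n)$ satisfies the approximation hypothesis of Corollary
\ref{cor:transfer}.

Take $\Phi_n=1$. Then $u_n\P_{p_c}\to\nu$ by (H2), and so for each cylinder
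event $A$,
\begin{equation}\label{eq:arm}
\P_{p_c}^\omega[A\cap\Gamma_n]/\P_{p_c}[\Gamma_n]\to W_\nu(A)
\qquad\text{in }L^1\,.
\end{equation}
With $A=\{0,1\}^E$ this proves $(a)$.

Now take $\Phi_n=\Phi(Z_n)-\SBM(\Phi)$, with $\Phi$ bounded and Lipschitz. By
Lemma \ref{lem:mix}, (H2) and (H3), $u_n\P_{p_c}\to0$ on cylinder events. Hence
\[
\frac{\P_{p_c}^\omega[\Gamma_n]}{\P_{p_c}[\Gamma_n]}
\Big(\E_{p_c}^\omega[\Phi(Z_n)\mid\Gamma_n]-\SBM(\Phi)\Big)\to0
\qquad\text{in }L^1\,.
\]
The first factor converges to $W$, which is positive on $\{|K|=\infty\}$. This
proves $(b)$.
\end{proof}

\subsection{Incipient infinite cluster}\label{sec:IIC}

We return to a general graph $G$. The variables $W_\nu(A)$ of \eqref{eq:W} are
the unnormalized marginals of the quenched IIC.

\begin{proof}[Proof of Theorems \ref{thm:main}$(c)$ and \ref{thm:high}$(c)$]
By Corollary \ref{cor:transfer}, $X_n\nu_n^\omega(A)\to W_\nu(A)$ in $L^2$ for
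each cylinder event $A$. There are countably many cylinder events, so almost
surely $W_\nu(\cdot)$ is nonnegative and finitely additive, with total mass
$W$. On $\{W>0\}=\{|K|=\infty\}$, the formula
\[
\nu^\omega(A):=W_\nu(A)/W
\]
therefore defines a probability measure, by Kolmogorov's extension theorem. On
this event $\nu_n^\omega(A)\to\nu^\omega(A)$ in probability. Likewise,
\eqref{eq:arm} gives Theorem \ref{thm:high}$(c)$.

Taking expectations gives $\E[W\nu^\omega(A)]=\nu(A)$ for cylinder events, and
hence for all events. By \eqref{eq:kappa},
$\nu[|\CC|\le N]=\lim_n\nu_n[|\CC|\le N]=0$ for each $N$, so $\CC$ is
$\nu^\omega$-a.s.\ infinite. Finally, an edge with $\omega_e=0$ is closed under
every $\nu_n^\omega$, and thus under $\nu^\omega$.
\end{proof}

The identity $\nu=\E[W\nu^\omega]$ transfers each almost sure property of the
annealed IIC to the quenched one. For instance, by \cite{KN}, the IIC of almost
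every infinite supercritical cluster in high dimensions has spectral dimension
$4/3$. We close with a consequence whose statement involves no environment.

\begin{corollary}
Let $\nu$ be any IIC measure on $G$ and let $\eps\in(0,1)$. Sample a
configuration from $\nu$, and open each closed edge independently with
probability $\eps$. The law of the result is mutually absolutely continuous
with $\P_q[\,\cdot\mid|\CC|=\infty]$, where $q=p_c+\eps(1-p_c)$, and its
density is square integrable.
\end{corollary}

\begin{proof}
Take the diluted environment with parameter $q$, and sample $\eta$ from
$\P_{p_c}^\omega$. Given $\eta$, the set $\{e:\omega_e>0\}$ is obtained by
opening each closed edge with probability $\eps$. The density of $\nu$ with
respect to $\P_{p_c}$ on $\Lambda_r$ is
$\sum_{S\subset\Lambda_r}\nu(\psi_S)\psi_S$. On $\Lambda_r$, the law in the
statement therefore has density
\[
\E_{p_c}^\omega\Big[\sum_{S\subset\Lambda_r}\nu(\psi_S)\psi_S\Big]
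=\E[W\mid\T_r]
\]
with respect to $\P_q$. So this law is $W\P_q$, and Theorem \ref{thm:main}$(b)$
completes the proof.
\end{proof}

\end{document}
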